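\documentclass{elsart}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\Levy}{L\'{e}vy~}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}

\begin{document}
\begin{frontmatter}
\title{Necessary and sufficient conditions for certain ruin for every generalised Ornstein-Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let
\[V_t=e^{\xi_t}\left(z+\int_0^te^{-\xi_{s-}}\ud\eta_s\right),\quad t\ge0,\]
be the generalised Ornstein-Uhlenbeck (GOU) process driven by a bivariate \Levy process $(\xi,\eta)$. We determine when ruin is certain, for every $z\ge0$, without assuming moments, stationarity, convergence or independence. The deciding quantity is the mean passage time of $\xi_t+\ln^+\Delta\eta_t$, integrated against the negative jumps of $\eta$. We restate the criterion in terms of the characteristic triplet, and reduce it to an explicit integral test when $\xi$ drifts to $\infty$. For every other $\xi$, we show that if $\ln^+\eta_1$ has a second moment and ruin is possible from all initial values, then it is certain. For centred $\xi$ of finite variance we find the exact constant in the critical tail of $\eta$.
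\end{abstract}
\end{frontmatter}

\section{Notation and Background}\label{s1}

Paulsen \cite{Paulsen} gave conditions for certain ruin for the GOU when $\xi$ and $\eta$ are independent and satisfy moment assumptions; a later result of this kind is in \cite{KP}. For dependent processes, Bankovsky and Sly \cite{BS} characterised zero probability of ruin, and Bankovsky \cite{B} characterised certain ruin in three situations: $V$ has a stationary version; $\int_0^\infty e^{-\xi_{s-}}\ud\eta_s$ converges; or $E\xi_1=0$, with exponential moments for $\xi_1$ and a moment of order greater than one for $\eta_1$. Theorem \ref{main} in Section \ref{s2} removes all of these hypotheses, and Theorems \ref{triplet} and \ref{explicit} relate the resulting criterion to the characteristic triplet. Section \ref{s3} states the underlying results on passage times. Section \ref{s4} contains the proofs, followed by examples.

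Throughout, $(\xi,\eta)$ is a bivariate \Levy process with \Levy measure $\Pi_{\xi,\eta}$, and neither component is identically zero. The triplet of $\xi$, with truncation $\one_{\{|v|<1\}}$, is $(\gamma_\xi,\sigma_\xi^2,\Pi_\xi)$. For $X=\xi,\eta$ and $y>0$ we write $\overline\Pi{}^+_X(y)=\Pi_X((y,\infty))$ and $\overline\Pi{}^-_X(y)=\Pi_X((-\infty,-y))$. We put $\ln^+y=\ln\max\{y,1\}$ for all real $y$. The letter $C$ denotes a positive finite constant which may change from line to line, and $f\asymp g$ means $f/C\le g\le Cf$. Define
\[Z_t:=\int_0^te^{-\xi_{s-}}\ud\eta_s,\qquad V^z_t:=e^{\xi_t}(z+Z_t),\qquad\psi(z):=P\Big(\inf_{t\ge0}Z_t<-z\Big).\]
Thus $\psi(z)$ is the probability of \emph{ruin}, the event that $V^z$ takes a negative value. It is non-increasing and right-continuous, and equals $1$ for $z<0$. If $\rho$ is a finite stopping time and primes refer to the increments after $\rho$, then
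\begin{equation}\label{flow}
Z_{\rho+t}=Z_\rho+e^{-\xi_\rho}Z'_t,\qquad V^z_{\rho+t}=e^{\xi'_t}(V^z_\rho+Z'_t).
\end{equation}
Let $W$ be the \Levy process whose stochastic exponential is $e^{-\xi}$, and put
\begin{align*}
L&:=\{u\in\mathbb R:\eta-uW\text{ is a subordinator}\},\\
U&:=\{u\in\mathbb R:uW-\eta\text{ is a subordinator}\},
\end{align*}
where the zero process counts as a subordinator. These are the sets of lower and upper bounds, which are computed from the triplet in Section 3.1 of \cite{B}.

We use four groups of classical results. First, the Kochen-Stone lemma \cite{KS}: if $\sum P(E_n)=\infty$, then
\[P(E_n\text{ i.o.})\ge\limsup_{n\to\infty}\frac{\big(\sum_{k\le n}P(E_k)\big)^2}{\sum_{j,k\le n}P(E_j\cap E_k)}.\]

Second, say that a process $X$ \emph{becomes negative immediately} if $\inf\{t>0:X_t<0\}=0$ a.s. By results of Rogozin and Bertoin (see \cite{Kyp}, Theorem 6.5), $\eta$ does so iff it has infinite variation, or has finite variation and negative drift, or has finite variation and zero drift, is not compound Poisson, and satisfies
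\begin{equation}\label{bertoin}
\int_{(-1,0)}\frac{|y|\,\Pi_\eta(\ud y)}{\int_0^{|y|}\overline\Pi{}^+_\eta(s)\,\ud s}=\infty.
\end{equation}

Third, let $S$ be a random walk with $S_0=0$ and step $a$, where $P(a=0)<1$. The following facts are in \cite{Feller}, Chapters XII and XVIII. Either $\liminf S_n=-\infty$ a.s., or $S_n\to\infty$ a.s. In the latter case the first strict ascending ladder epoch has finite mean. Let $\chi^+$ be the first strict ascending ladder height and $\chi^-$ the modulus of the first weak descending ladder height, with value $\infty$ if the epoch does not exist. Then
\begin{equation}\label{wh}
1-Ee^{i\theta a}=\big(1-E(e^{i\theta\chi^+};\chi^+<\infty)\big)\big(1-E(e^{-i\theta\chi^-};\chi^-<\infty)\big).
\end{equation}
Let $\Lambda^\pm$ be the renewal measure of $\chi^\pm$ on $[0,\infty)$, including the initial renewal at $0$, and write $\Lambda^\pm(R)=\Lambda^\pm([0,R])$. By duality, $\Lambda^-=\sum_{n\ge0}P(\max_{k\le n}S_k\le0,\,-S_n\in\cdot\,)$. An interval of length $R$ has $\Lambda^\pm$-measure at most $\Lambda^\pm(R)$. Wald's identity for the truncated heights gives Erickson's bounds \cite{Erickson}
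\begin{equation}\label{renewal}
R\le\Lambda^\pm(R)\,E(\chi^\pm\wedge R)\le2R,\qquad R>0.
\end{equation}
In particular $\Lambda^\pm(R)\le C(1+R)$.

Fourth, a function which is regularly varying at $\infty$ with index $\alpha$ is asymptotically equivalent to a \emph{smoothly varying} one, that is, to a smooth $f$ with $x^jf^{(j)}(x)/f(x)\to\alpha(\alpha-1)\cdots(\alpha-j+1)$ for every $j\ge1$ (\cite{BGT}, Theorem 1.8.2).

\section{Exact Conditions for Certain Ruin}\label{s2}

For $x>0$ define
\[\tau_x:=\inf\{t>0:\xi_t+\ln^+\Delta\eta_t>x\},\qquad M(x):=E\tau_x.\]
Let $\nu$ be the finite measure on $(1,\infty)$ with $\nu((x,\infty))=\overline\Pi{}^-_\eta(e^x)$. Put
\[J:=\int_{(1,\infty)}M(x)\,\nu(\ud x)\]
if $M(x)<\infty$ for every $x>0$, and $J:=\infty$ otherwise.

\begin{thm}\label{main}
Let $z\ge0$. Then $\psi(z)=1$ iff at least one of the following holds:
\begin{enumerate}
\item[(a)] $J=\infty$ and $L\cap[0,\infty)=\emptyset$;
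\item[(b)] there is $b\in U$ with $b\ge z$ and $L\cap[0,b]=\emptyset$;
\item[(c)] $\eta=cW$ for some $c>z$, and $\xi$ does not drift to $-\infty$;
\item[(d)] $z=0$ and $\eta$ becomes negative immediately.
\end{enumerate}
If (a) holds then $\inf_tZ_t=-\infty$ a.s. If (a) fails then $\inf_tZ_t>-\infty$ a.s., so that $\psi(z)\to0$ as $z\to\infty$.
\end{thm}

\begin{rem}\rm
\begin{enumerate}
\item If $L=U=\emptyset$ and $z>0$, the theorem says that $\psi(z)=1$ iff $J=\infty$. This is the counterpart for the GOU of Erickson's test \cite{Erickson} for random walks with undefined mean.
\item In the stationary situation of \cite{B}, $\xi$ drifts to $-\infty$ and the integral process of \cite{LM}, whose jumps are $e^{\xi_t}\Delta\eta_t$, converges. Hence $P(\tau_x=\infty)>0$ for large $x$, and $J=\infty$. In the centred situation $J=\infty$ by Theorem \ref{explicit} (2) below. In the convergent situation $J<\infty$ by Theorem \ref{explicit} (1) and the convergence criterion of \cite{EM}. So all three are covered. The examples in Section \ref{s4} show that the hypotheses of \cite{B} cannot simply be deleted.
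\item Alternative (d) does not appear in \cite{B}, whose statements need this amendment at $z=0$. For instance, let $\xi_t=t$ and let $\eta$ be a Brownian motion. Then $Z$ is a Brownian motion run for a finite time, so $\psi(0)=1$, although $\psi(z)<1$ for $z>0$ and $-\eta$ is not a subordinator.
\end{enumerate}
\end{rem}

The condition on $J$ is the only part of Theorem \ref{main} which has not already been expressed through the triplet. To do this, let $D_x:=\{(v,y):y>1,\ v+\ln y>x\}$. Call a non-negative $f\in C^2(\mathbb R)$ \emph{admissible} if
\begin{equation}\label{adm}
x\mapsto\int_{\{|v|\ge1\}\setminus D_x}f(x-v)\,\Pi_{\xi,\eta}(\ud(v,y))
\end{equation}
is locally bounded, and for such $f$ define the locally bounded function
\begin{align*}
\cA f(x):={}&-\gamma_\xi f'(x)+\tfrac12\sigma^2_\xi f''(x)\\
&+\int\Big(f(x-v)\one_{\{(v,y)\notin D_x\}}-f(x)+vf'(x)\one_{\{|v|<1\}}\Big)\Pi_{\xi,\eta}(\ud(v,y)).
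\end{align*}
The next result is a drift criterion of Foster-Lyapunov type, which here is necessary as well as sufficient.

\begin{thm}\label{triplet}
$J<\infty$ iff there is an admissible $f$ such that $\int f\,\ud\nu<\infty$ and $\cA f(x)\le-1$ for all large $x$.
\end{thm}

We now evaluate the criterion. Put $q(x):=\overline\Pi{}^+_\eta(e^x)$ for $x\ge0$ and $q(x):=\infty$ for $x<0$. For $h\ge1$ let
\[A^+_\xi(h):=\max\{\overline\Pi{}^+_\xi(1),1\}+\int_1^h\overline\Pi{}^+_\xi(s)\,\ud s,\qquad m(h):=\frac h{A^+_\xi(h)}.\]
Write $Ee^{i\theta\xi_t}=e^{-t\Psi(\theta)}$ and $\Psi^*(\theta):=\sup_{|s|\le\theta}|\Psi(s)|$. The dependence between $\xi$ and $\eta$ remains arbitrary.

\begin{thm}\label{explicit}
\begin{enumerate}
\item Suppose $\xi$ drifts to $\infty$. Then, for large $x$,
\[M(x)\asymp\Phi(x):=\inf_{h\ge1}\Big(m(h)+\frac1{q(x-h)}\Big)\le m(x).\]
Hence $J<\infty$ iff $\int\Phi\,\ud\nu<\infty$.
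\item Suppose $\xi$ does not drift to $\infty$. Then $J=\infty$ whenever
\begin{equation}\label{psitest}
\int_{(e,\infty)}\frac{\Pi_\eta(\ud y)}{\Psi^*(1/\ln y)}<\infty,
\end{equation}
and in particular whenever $\int_{(e,\infty)}(\ln y)^2\,\Pi_\eta(\ud y)<\infty$.
\item Suppose that either $k=1$ and $E\xi_1=-\kappa\in(-\infty,0)$, or $k=2$, $E\xi_1=0$ and $E\xi_1^2=\kappa<\infty$.
\begin{enumerate}
\item If $\limsup_{x\to\infty}x^kq(x)<\kappa$, then $J=\infty$.
\item If $\liminf_{x\to\infty}x^kq(x)>\kappa$, then $M(x)=O(x^k)$. If, in addition, $q$ is regularly varying, then $M\asymp1/q$ for large $x$, so that $J<\infty$ iff
\[\int_{(-\infty,-e)}\frac{\Pi_\eta(\ud y)}{\overline\Pi{}^+_\eta(|y|)}<\infty.\]
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}\rm
\begin{enumerate}
\item Statement (2) requires no moment of $\xi$ and puts no restriction on the negative jumps of $\eta$. By statement (3), the exponent $2$ cannot be lowered.
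\item The closest work on such heavy tails concerns recurrence of the recursion $X_n=A_nX_{n-1}+B_n$. Babillot, Bougerol and Elie \cite{BBE} treat $E\ln A=0$ under logarithmic moments of order $2+\varepsilon$. The papers \cite{Zerner,ABI,AI} go beyond this for $B\ge0$, where the competition between positive and negative jumps does not arise. In the contractive case Zerner \cite{Zerner} gives an exact series test for constant $A$, and for $\ln A$ bounded under a regularity condition on $B$. The constant in (3) for $k=1$ is the recurrence threshold of Kellerer and of Alsmeyer, Buraczewski and Iksanov; see \cite{ABI}. Alsmeyer and Iksanov \cite{AI} give sufficient conditions in the oscillating case, the main ones under Spitzer's condition and bounds on the conditional tail of $B$ given $A$.
\item Let $A>0$ and $B\ge0$ be independent, with $E\ln A=0$, $E(\ln A)^2=\kappa\in(0,\infty)$ and $x^2P(\ln B>x)\to\lambda$. By Spitzer's formula for the mean ladder height, Corollary 1.4 in the arXiv version of \cite{AI} places the transition to transience at $\lambda=\kappa/2$. Our constant disagrees with this. Statement (3a), applied to the rate one compound Poisson process with jumps $(\ln A,B/A)$, together with Theorem \ref{summax}, gives recurrence for all $\lambda<\kappa$.
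\item We do not have a closed-form integral test covering all $\xi$ which do not drift to $\infty$. Example \ref{hill} shows what such a test would have to contain: already for Brownian $\xi$, the answer can be the sign of the principal eigenvalue of a periodic differential operator.
\end{enumerate}
\end{rem}

\section{Structure of the mean passage time, and its connection with ruin}\label{s3}

Let $(a_n,c_n)_{n\ge1}$ be iid copies of a random vector $(a,c)$ with $P(a=0)<1$. Put $S_n:=a_1+\dots+a_n$, $\ell_n:=\ln^+c_n$ and $\ell^-_n:=\ln^+(-c_n)$, with generic copies $\ell$ and $\ell^-$. For $x\in\mathbb R$ and $0<r\le1$ define
\begin{gather*}
N_x:=\inf\{n\ge1:S_n+\ell_n>x\},\qquad N^0_x:=\inf\{n\ge1:S_n>x\},\\
H_r(x):=\sum_{n\ge0}r^nP(N_x>n),\qquad H(x):=H_1(x)=EN_x.
\end{gather*}
Each $H_r$ is non-decreasing and at least $1$.

\begin{prop}\label{growth}
There are $x_0\ge0$ and $r_0\in(0,1)$ such that
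\[H_r(x+h)\le Ce^{h/2}H_r(x)\qquad\text{for all }x\ge x_0,\ h\ge0,\ r\in[r_0,1].\]
In particular, $H$ is either finite everywhere or infinite on $[x_0,\infty)$.
\end{prop}

Note that $H(x)$ is the mean time for which the largest of the terms $e^{S_k+\ell_k}$ stays below $e^x$. The central step is that their sum stays small for a comparable time. Zerner \cite{Zerner} compares sums with maxima through a conditional Markov inequality. We use the same device, and obtain the required mean for an arbitrary law of $(a,c)$ from a last-exit decomposition.

\begin{thm}\label{summax}
There is $C_0\ge1$ such that, for all $x\ge x_0$,
\[\sum_{n\ge0}P\Big(\sum_{k=1}^ne^{S_k+\ell_k}\le C_0e^x\Big)\ge\frac12H(x).\]
\end{thm}

To apply these results to the GOU, let
\[T:=1\wedge\inf\{t>0:|\xi_t|>1\text{ or }|Z_t|>1\}.\]
Put $T_0=0$, and let $T_{n+1}-T_n$ be the time $T$ computed from the increments after $T_n$. These gaps are iid and positive, so $T_n\to\infty$. In all statements about the GOU we take
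\[a_n:=\xi_{T_n}-\xi_{T_{n-1}},\qquad c_n:=e^{\xi_{T_{n-1}}}(Z_{T_n}-Z_{T_{n-1}}).\]
These pairs are iid by (\ref{flow}). We have $S_n=\xi_{T_n}$, $Z_{T_n}=\sum_{k=1}^ne^{-S_{k-1}}c_k$, and
\begin{equation}\label{block}
|\xi_t-S_n|\le1,\qquad|Z_t-Z_{T_n}|\le e^{-S_n}\qquad\text{for }T_n\le t<T_{n+1}.
\end{equation}
Since $\xi$ is a.s.\ unbounded, $P(a=0)<1$. Also, $S$ drifts to $\infty$ iff $\xi$ does.

\begin{prop}\label{skeleton}
For $x\ge3$,
\[ET\cdot H(x-3)\le M(x)\le ET\cdot H(x+2).\]
Further, $J<\infty$ iff $EH(x_0+\ell^-)<\infty$.
\end{prop}

The next theorem is the main tool for Theorem \ref{main}. Its proof follows the pattern, familiar from random walks with undefined mean, of Kronecker's lemma in one direction and a second moment Borel-Cantelli argument in the other.

\begin{thm}\label{dichotomy}
\begin{enumerate}
\item If $J<\infty$, then $Z_t$ converges a.s.\ to a limit in $(-\infty,\infty]$.
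\item If $J=\infty$ and $\psi(z)>0$ for all $z$, then $\psi(z)=1$ for all $z$.
\end{enumerate}
\end{thm}

\subsection{Technical results on bounds and passage times}

Statements (1) and (2) of the first lemma are from \cite{BS,B}; we include their short proofs.

\begin{lem}\label{bounds}
\begin{enumerate}
\item $u\in L$ iff a.s.\ $V^u_t\ge u$ for all $t$, and $u\in U$ iff a.s.\ $V^u_t\le u$ for all $t$.
\item For $z\ge0$, $\psi(z)=0$ iff $L\cap[0,z]\ne\emptyset$.
\item A.s.\ on the event that $V^z$ is not ruined, $\psi(V^z_{T_n})\to0$.
\item Suppose $b:=\sup\{z:\psi(z)=1\}<\infty$. If $b>0$ then $b\in U$. The same holds if $b=0$, $\psi(0)=1$ and $Z$ does not become negative immediately.
\end{enumerate}
\end{lem}

\begin{lem}\label{short}
$Z$ becomes negative immediately iff $\eta$ does.
\end{lem}

\begin{lem}\label{green}
For $x\ge0$ let $G_x(I):=\sum_{n\ge0}P(n<N^0_x,\ x-S_n\in I)$. Then for $w\in\mathbb R$ and $R\ge0$,
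\begin{gather*}
G_x([w,w+R])\le\Lambda^+(x)\Lambda^-(R),\\
G_x([0,R])\le\Lambda^+([x-R,x])\Lambda^-(R)\le C(1+R)^2.
\end{gather*}
\end{lem}

\begin{lem}\label{dynkin}
Let $f$ be admissible.
\begin{enumerate}
\item If $\limsup_{x\to\infty}\cA f(x)<0$, then $M\le C(1+f)$ on $(0,\infty)$.
\item Suppose $f$ is unbounded and vanishes on $(-\infty,0]$, that $f\le C(1+M)$ on $(0,\infty)$, and that $E\sup_{s\le t}f(x-\xi_s)<\infty$ for all $x,t>0$. If $\cA f(x)\ge0$ for all large $x$, then $M(x)=\infty$ for some $x$.
\end{enumerate}
\end{lem}

\section{Proofs and Examples}\label{s4}

We give the proofs in order of logical dependence.

\begin{pf}[Lemma \ref{green}]
Split the path $S_0,\dots,S_n$ at the first time it attains its maximum. The duality formula for $\Lambda^-$ gives
\[G_x(I)=\int_{[0,x]}\Lambda^-\big(I-(x-u)\big)\,\Lambda^+(\ud u).\]
If $I$ has length $R$, the integrand is at most $\Lambda^-(R)$. If $I=[0,R]$, it vanishes for $u<x-R$. The last bound follows from (\ref{renewal}).\halmos
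\end{pf}

\begin{pf}[Proposition \ref{growth}]
Suppose $\liminf S_n=-\infty$. Then $\rho:=\inf\{n:S_n\le-2\}$ is a.s.\ finite, so we can choose $x_0$ and $r_0$ with $E(r_0^\rho;\rho<N_{x_0})\ge e^{-1}$. For $x\ge x_0$ and $r\ge r_0$ the strong Markov property gives
\[H_r(x)\ge E(r^\rho;\rho<N_x)\,H_r(x+2)\ge e^{-1}H_r(x+2),\]
and the claim follows by iteration.

Suppose instead that $S_n\to\infty$. By Wald's identity,
\begin{equation}\label{wald}
EN^0_h=EN^0_0\cdot\Lambda^+(h)\le C(1+h),\qquad h\ge0.
\end{equation}
Restarting the walk at time $N^0_h$ shows that
\begin{equation}\label{subadd}
H_r(x+h)\le EN^0_h+H_r(x),\qquad x\in\mathbb R,\ h\ge0.
\end{equation}
Since $H_r\ge1$, the claim holds with $x_0=0$ and any $r_0$.\halmos
\end{pf}

\begin{pf}[Theorem \ref{summax}]
Fix $x\ge x_0$ and $r\in[r_0,1)$, so that $H_r$ is finite. The constants below do not depend on $x$ or $r$. For integers $j,k\ge1$ put
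\[Y_k:=x-S_k,\qquad B_{k,j}:=\{k<N_x,\ S_k+\ell_k>x-j\}.\]
For fixed $n$ and $j$, the events
\[B_{k,j}\cap\{S_i+\ell_i\le x-j\text{ for all }k<i\le n\},\qquad1\le k\le n,\]
are disjoint subsets of $\{n<N_x\}$. Multiply their probabilities by $r^n$, sum over $n$ and $k$, and apply the Markov property at time $k$. This gives
\begin{equation}\label{lastexit}
\sum_{k\ge1}r^kE\big(H_r(Y_k-j);B_{k,j}\big)\le H_r(x).
\end{equation}
If $Y_k\ge x_0+j$, then $H_r(Y_k)\le Ce^{j/2}H_r(Y_k-j)$ by Proposition \ref{growth}. If $Y_k<x_0+j$, then $H_r(Y_k)\le H_r(x+j)\le Ce^{j/2}H_r(x)$. Since $N_x\le N^0_x$, the expected number of $k<N_x$ of the second kind is at most $G_x([0,x_0+j])\le Cj^2$. With (\ref{lastexit}) we obtain
\begin{equation}\label{near}
\sum_{k\ge1}r^kE\big(H_r(Y_k);B_{k,j}\big)\le Cj^2e^{j/2}H_r(x).
\end{equation}
On $\{k<N_x\}$ we have $e^{S_k+\ell_k-x}\le\sum_{j\ge1}e^{1-j}\one_{B_{k,j}}$. Put $\Sigma_n:=\sum_{k=1}^ne^{S_k+\ell_k-x}$. By the Markov property and (\ref{near}),
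\[\sum_{n\ge0}r^nE(\Sigma_n;n<N_x)\le\sum_{j\ge1}e^{1-j}\sum_{k\ge1}r^kE\big(H_r(Y_k);B_{k,j}\big)\le\frac{C_0}2H_r(x)\]
for a constant $C_0\ge1$. Markov's inequality gives $\sum_nr^nP(\Sigma_n>C_0,\,n<N_x)\le H_r(x)/2$. Hence $\sum_nr^nP(\Sigma_n\le C_0)\ge H_r(x)/2$, and we let $r\uparrow1$.\halmos
\end{pf}

\begin{pf}[Proposition \ref{skeleton}]
For $t<T$ we have $|\Delta\xi_t|\le2$ and $|\Delta\eta_t|=e^{\xi_{t-}}|\Delta Z_t|\le2e<e^2$. By the compensation formula,
\begin{equation}\label{comp}
P(\pm\Delta\eta_T>y)\le ET\cdot\overline\Pi{}^\pm_\eta(y),\quad\text{with equality for }y\ge2e.
\end{equation}
The same holds for $\xi$, with equality for $y\ge2$. Also $c=Z_{T-}+e^{-\xi_{T-}}\Delta\eta_T$, where $|Z_{T-}|\le1$ and $|\xi_{T-}|\le1$. Therefore
\begin{equation}\label{two}
|\ell-\ln^+\Delta\eta_T|\le2,\qquad|\ell^--\ln^+(-\Delta\eta_T)|\le2.
\end{equation}
So $\xi_t+\ln^+\Delta\eta_t$ is within $2$ of $S_n+\ell_n$ at $t=T_n$, $n\ge1$, and is at most $S_n+3$ for $T_n<t<T_{n+1}$, $n\ge0$. It follows that $T_{N_{x-3}}\le\tau_x\le T_{N_{x+2}}$ for $x\ge3$, and Wald's identity gives the first claim.

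By Proposition \ref{growth}, either $H(x_0)=\infty$ and $J=\infty$, or both $H$ and $M$ are finite everywhere. In the latter case $H(x+s)\asymp M(x)$ for large $x$, for each fixed $s$. By (\ref{comp}), the law of $\ln^+(-\Delta\eta_T)$ agrees with $ET\cdot\nu$ on $(2,\infty)$. The second claim now follows from (\ref{two}).\halmos
\end{pf}

\begin{pf}[Lemma \ref{bounds}]
(1) Since $e^{-\xi_t}=1+\int_0^te^{-\xi_{s-}}\ud W_s$, we have $V^u_t-u=e^{\xi_t}I_t$, where $I_t:=\int_0^te^{-\xi_{s-}}\ud(\eta-uW)_s$. If $u\in L$ then $I\ge0$. Conversely, if $I\ge0$ a.s., then $I_{s+t}-I_s=e^{-\xi_s}I'_t\ge0$ a.s. So $I$ is non-decreasing, and so is $\eta-uW=\int e^{\xi_{s-}}\ud I_s$. The case of $U$ is symmetric.

(2) If $u\in L\cap[0,z]$, then $V^z\ge V^u\ge0$. Conversely, if $\psi(z)=0$, let $u\in[0,z]$ be the least zero of $\psi$. Then $0=\psi(u)\ge E\psi(V^u_t)$, so $V^u_t\ge u$ a.s.\ for each $t$, and $u\in L$.

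(3) The conditional probability of ruin given the past at time $T_n$ is at least $\psi(V^z_{T_n})$. By L\'evy's zero-one law it converges a.s.\ to the indicator of ruin.

(4) Let $\rho_z:=\inf\{t\ge0:V^z_t<0\}$. If $z\ge0$ and $\psi(z)=1$, then
\[0=1-\psi(z)\ge E\big(1-\psi(V^z_t);t<\rho_z\big),\]
so $V^z_t\le b$ a.s.\ on $\{t<\rho_z\}$. By right-continuity, and because $V^z_{\rho_z}\le0$, a.s.\ $V^z\le b$ on $[0,\rho_z]$. If $b>0$, put $\rho:=\rho_{b/2}$ and let $z\uparrow b$. If $b=0$, put $\rho:=\rho_0$, which is a.s.\ positive by Blumenthal's law. In both cases, a.s.\ $0<\rho<\infty$ and $V^b\le b$ on $[0,\rho]$. By (\ref{flow}) and monotonicity in the initial value, this bound extends over successive iid copies of $\rho$, and so to all times. Thus $b\in U$ by (1).\halmos
\end{pf}

\begin{pf}[Lemma \ref{short}]
Suppose $\eta$ has finite variation, with Jordan decomposition $\eta=\eta^{(1)}-\eta^{(2)}$. Until $|\xi|$ exceeds $1$,
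\[e^{-1}\eta^{(1)}-e\eta^{(2)}\le Z\le e\eta^{(1)}-e^{-1}\eta^{(2)}.\]
Multiplying $\eta^{(1)}$ and $\eta^{(2)}$ by positive constants preserves the sign of the drift and the property of being compound Poisson. Outside the compound Poisson case it also preserves (\ref{bertoin}), since the denominator there is concave in $|y|$. So each bounding process becomes negative immediately iff $\eta$ does, and the claim follows.

If $\eta$ has infinite variation, we must show that $Z$ becomes negative immediately. Suppose not. Deleting the jumps of $(\xi,\eta)$ of norm greater than $1$ does not change the paths near time $0$. So we may assume the jumps are bounded, and then $E\sup_{s\le t}|Z_s|<\infty$ by Doob's inequality. Choose $t>0$ with $p:=P(Z\ge0\text{ on }[0,t])>0$. For $0\le k\le2^n$ put $t_k:=kt2^{-n}$ and $I_k:=\min_{k\le j\le2^n}Z_{t_j}$. Then
\[I_k-I_{k-1}\ge(Z_{t_k}-Z_{t_{k-1}})^+\one_{\{I_k=Z_{t_k}\}}.\]
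By (\ref{flow}), the event $\{I_k=Z_{t_k}\}$ is independent of the past at $t_k$ and has probability at least $p$. Hence
\[p\sum_kE(Z_{t_k}-Z_{t_{k-1}})^+\le2E\sup_{s\le t}|Z_s|.\]
As $|x|=2x^+-x$, the sums $\sum_kE|Z_{t_k}-Z_{t_{k-1}}|$ are bounded in $n$. So $Z$ has finite variation on $[0,t]$, and so does $\eta=\int e^{\xi_{s-}}\ud Z_s$, a contradiction.\halmos
\end{pf}

\begin{pf}[Theorem \ref{dichotomy}]
(1) Put $R_n:=\max_{1\le k\le n}(\ell_k-S_{k-1})$ and $w_n:=e^{\ell^-_n}=\max\{1,-c_n\}$. Reversing the order of the first $n$ pairs shows that $S_n+R_n$ has the law of $\max_{1\le k\le n}(S_k+\ell_k)$. Thus $\sum_{n\ge1}P(S_n+R_n\le x)\le H(x)$. Since $1\wedge e^{-v}=\int_0^\infty e^{-h}\one_{\{v\le h\}}\ud h$, and $w_{n+1}$ is independent of $S_n+R_n$,
\[\sum_{n\ge1}E\big(1\wedge w_{n+1}e^{-S_n-R_n}\big)\le\int_0^\infty e^{-h}EH(\ell^-+h)\,\ud h\le C\,EH(x_0+\ell^-)<\infty\]
by Propositions \ref{growth} and \ref{skeleton}. So $\sum_nw_{n+1}e^{-S_n}/e^{R_n}<\infty$ a.s. Put $\Gamma_n:=\sum_{k=1}^nw_ke^{-S_{k-1}}$.

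On the event that $R_n$ is bounded, $\Gamma_n$ is bounded. Then the negative parts of the terms $e^{-S_{k-1}}c_k$ are summable and $e^{-S_n}\to0$. By (\ref{block}), $Z_t$ converges in $(-\infty,\infty]$.

On the event that $R_n\uparrow\infty$, Kronecker's lemma gives $\Gamma_{n+1}=o(e^{R_n})$. We always have $c_k\ge e^{\ell_k}-2w_k$. So by (\ref{block}), for $T_n\le t<T_{n+1}$,
\[Z_t\ge\sum_{k=1}^ne^{\ell_k-S_{k-1}}-2\Gamma_n-e^{-S_n}\ge e^{R_n}-2\Gamma_{n+1}\to\infty.\]

(2) Fix $z\ge0$ and put $\overline V_n:=\sum_{k=1}^ne^{S_n-S_{k-1}+\ell_k}$, with $\overline V_0=0$. Then $V^z_{T_n}\le(1+z)\overline V_n$ for $n\ge1$. By reversal, $\overline V_n$ has the law of $\sum_{k=1}^ne^{S_k+\ell_k}$. Define
\[E_n:=\Big\{\overline V_{n-1}\le\max\Big(C_0e^{x_0},\frac{w_n}{2+z}\Big)\Big\},\qquad n\ge1.\]
Condition on $w_n$ and apply Theorem \ref{summax}. With $d:=\ln(C_0(2+z))$,
\[\sum_{n\ge1}P(E_n)\ge\tfrac12EH\big(\max\{x_0,\ell^--d\}\big)\ge C^{-1}EH(x_0+\ell^-)=\infty.\]
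Discarding the first $j$ terms of $\overline V_{j+n-1}$ shows that $E_{j+n}$ is contained in a copy of $E_n$ formed from the pairs with index greater than $j$. Hence $P(E_j\cap E_{j+n})\le P(E_j)P(E_n)$, and the Kochen-Stone lemma gives $P(E_n\text{ i.o.})\ge1/2$.

Suppose $E_n$ occurs, with $n\ge2$. Then either $V^z_{T_{n-1}}\le(1+z)C_0e^{x_0}$, or $w_n\ge(2+z)\overline V_{n-1}>1$. In the second case $c_n=-w_n$ and $V^z_{T_n}=e^{a_n}(V^z_{T_{n-1}}+c_n)<0$. Since $\psi$ is positive and non-increasing, Lemma \ref{bounds} (3) shows that $V^z_{T_n}\to\infty$ a.s.\ on the event of no ruin. So $\{E_n\text{ i.o.}\}$ a.s.\ entails ruin, and $\psi(z)\ge1/2$.

This holds for every $z$, so $\psi(V^z_{T_n})\to0$ is impossible. By Lemma \ref{bounds} (3) again, $\psi(z)=1$.\halmos
\end{pf}

\begin{pf}[Theorem \ref{main}]
If (a) holds, then $\psi>0$ by Lemma \ref{bounds} (2), so $\psi\equiv1$ by Theorem \ref{dichotomy} (2). That is, $\inf Z=-\infty$ a.s. If (a) fails, then $\inf Z>-\infty$ a.s., by Theorem \ref{dichotomy} (1) or Lemma \ref{bounds} (2).

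If (b) holds, then $V^b\le b$, so $\psi(V^b_{T_n})\ge\psi(b)>0$ for all $n$. Lemma \ref{bounds} (3) gives $\psi(b)=1$, and so $\psi(z)=1$. If $\eta=cW$, then $V^u_t=c-(c-u)e^{\xi_t}$, whence
\begin{equation}\label{degen}
\psi(u)=P\Big(\sup_t\xi_t>\ln\frac c{c-u}\Big),\qquad0\le u<c.
\end{equation}
Thus (c) implies $\psi(z)=1$. So does (d), by Lemma \ref{short}.

Conversely, suppose that $\psi(z)=1$ and that (a) and (d) fail. Then $b:=\sup\{u:\psi(u)=1\}$ lies in $[z,\infty)$, and $b\in U$ by Lemmas \ref{bounds} (4) and \ref{short}. If $L\cap[0,b]=\emptyset$, then (b) holds. Otherwise take $c\in L\cap[0,b]$. Since $\psi(c)=0$, we have $c>z$ and $c=b$. So $c\in L\cap U$, which means $\eta=cW$. Letting $u\uparrow c$ in (\ref{degen}) gives $\sup\xi=\infty$ a.s., and (c) holds.\halmos
\end{pf}

\begin{pf}[Lemma \ref{dynkin}]
Fix $x>0$. Let $\zeta$ be the first time at which $\Delta\eta_t>1$ and $\xi_t+\ln\Delta\eta_t>x$. Then $\tau_x=\zeta\wedge\inf\{t:\xi_t>x\}$. Put $F_t:=f(x-\xi_t)\one_{\{t<\zeta\}}$. By It\^o's formula and compensation, $F_t-\int_0^{t\wedge\zeta}\cA f(x-\xi_s)\,\ud s$ is a local martingale. Take a localising sequence $\rho_n\uparrow\infty$ with $|\xi|\le n$ on $[0,\rho_n)$. For $\rho=t\wedge\rho_n\wedge\tau_x$,
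\begin{equation}\label{dyn}
EF_\rho=f(x)+E\int_0^\rho\cA f(x-\xi_s)\,\ud s.
\end{equation}
We have $x-\xi_s\ge0$ for $s<\tau_x$. By (\ref{block}), the bound $T\le1$ and Lemma \ref{green},
\begin{equation}\label{occ}
E\int_0^{\tau_x}\one_{\{x-\xi_s\le R\}}\ud s\le G_x([0,R+1])\le C(2+R)^2
\end{equation}
uniformly in $x$.

(1) There are $\varepsilon,R>0$ with $\cA f\le-\varepsilon+C\one_{[0,R]}$ on $[0,\infty)$. As $F\ge0$, (\ref{dyn}) and (\ref{occ}) give $\varepsilon E\rho\le f(x)+C$. Let $n,t\to\infty$.

(2) Now $\cA f\ge-C\one_{[0,R]}$ on $[0,\infty)$, so $EF_\rho\ge f(x)-C$. Let $n\to\infty$, using dominated convergence and the fact that $F_{\tau_x}=0$ on $\{\tau_x<\infty\}$. By $f\le C(1+M)$ and the Markov property,
\[f(x)-C\le E\big(f(x-\xi_t);t<\tau_x\big)\le C\big(P(\tau_x>t)+E(\tau_x-t)^+\big).\]
If $M$ were finite everywhere, letting $t\to\infty$ would show that $f$ is bounded.\halmos
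\end{pf}

\begin{pf}[Theorem \ref{triplet}]
Sufficiency follows from Lemma \ref{dynkin} (1). For necessity, suppose $M$ is finite and extend it by $0$ on $(-\infty,0]$. Let $\varphi$ be a smooth probability density supported in $(1,2)$, and put $f(x):=\int M(x+s)\varphi(s)\,\ud s$. Then $f$ is smooth and non-decreasing. By Propositions \ref{growth} and \ref{skeleton}, $M\le f\le C(1+M)$. So $\int f\,\ud\nu<\infty$ if $J<\infty$.

Fix $x>1$. Let $\zeta'$ be the time of the first jump of $(\xi,\eta)$ which lies in $D_x$, and let $\rho:=t\wedge\inf\{u:|\xi_u|>1\}$. Let $s\in(1,2)$. A jump $\Delta\eta_u>1$ with $u\le\rho$ and $u<\zeta'$ satisfies $\xi_u+\ln\Delta\eta_u\le\xi_{u-}+x<x+s$. Hence $\tau_{x+s}\ge\rho\wedge\zeta'$, and $\tau_{x+s}>\rho$ on $\{\rho<\zeta',\ \xi_\rho<x+s\}$. Apply the strong Markov property at $\rho$ and integrate against $\varphi$ to get
\[f(x)\ge E(\rho\wedge\zeta')+E\big(f(x-\xi_\rho);\rho<\zeta'\big).\]
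Choose smooth compactly supported $f_n$ with $0\le f_n\uparrow f$ and $f_n=f$ on $[x-n,x+n]$. Replace $f$ by $f_n$ on the right. Dynkin's formula for the \Levy process killed at $\zeta'$ gives
\[f(x)\ge t+f(x)+t\,\cA f_n(x)+o(t),\qquad t\downarrow0.\]
So $\cA f_n(x)\le-1$. By monotone convergence, the integral (\ref{adm}) is finite and $\cA f(x)\le-1$. That integral is non-decreasing in $x$, so it is locally bounded and $f$ is admissible.\halmos
\end{pf}

\begin{pf}[Theorem \ref{explicit}]
(1) Here $S_n\to\infty$, and $H$ is finite by (\ref{wald}). For $u\ge0$,
\[P(a>u)\le P(\chi^+>u)\le P(a_{N^0_0}>u)\le EN^0_0\cdot P(a>u).\]
Since $|a-\Delta\xi_T|\le1$, the version of (\ref{comp}) for $\xi$ gives $E(\chi^+\wedge h)\asymp A^+_\xi(h)$ for $h\ge1$. By (\ref{renewal}) and (\ref{wald}),
\[EN^0_h\asymp\Lambda^+(h)\asymp m(h),\qquad h\ge1.\]
The function $m$ is continuous and non-decreasing, with $m(2h)\le2m(h)$. Letting $h\downarrow x$ shows $\Phi(x)\le m(x)$. For large $x$ we have $M(x)\asymp H(x)\asymp H(x+2)$, so it suffices to estimate $H$.

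For the upper bound, let $h\ge1$. If $x-h\le2$, then $H(x)\le EN^0_{h+2}\le Cm(h)$. Otherwise we may assume $q(x-h)>0$, and (\ref{comp}) and (\ref{two}) give
\[p:=P(\ell>x-h-2)\ge ET\cdot q(x-h).\]
Let $\rho$ be the first strict ascending ladder epoch at or after the first $n$ with $\ell_n>x-h-2$. Each ladder cycle contains such an $n$ with probability at least $p$, so $E\rho\le EN^0_0/p$ by Wald's identity. Fix $d\ge0$ with $P(\inf_nS_n\ge-d)\ge1/2$, and put $x':=x-h-2-d$. Then $P(N_{x'}\le\rho)\ge1/2$. Since $S_\rho\ge0$, restarting at $\rho$ gives $H(x')\le E\rho+H(x')/2$. By (\ref{subadd}),
\[H(x)\le EN^0_{h+2+d}+2E\rho\le C\big(m(h)+1/q(x-h)\big).\]
Thus $H(x)\le C\Phi(x)$.

For the lower bound, let $1\le h\le x$. Grouping the ladder heights into blocks of $n$ gives $\Lambda^+(h)\le n/P(\chi^+_1+\dots+\chi^+_n>h)$, so $P(N^0_h\le n)\le n/\Lambda^+(h)$. With (\ref{comp}) and (\ref{two}),
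\[P(N_{x+2}\le n)\le P(N^0_h\le n)+nP(\ell>x-h+2)\le\frac n{\Lambda^+(h)}+nq(x-h).\]
Taking for $n$ the integer part of $\frac14\min\{\Lambda^+(h),1/q(x-h)\}$ yields
\begin{equation}\label{low1}
H(x+2)\ge C^{-1}\min\{m(h),1/q(x-h)\}.
\end{equation}
The second entry is non-increasing in $h$ and vanishes for $h>x$. Let $h^*:=\inf\{h\ge1:m(h)\ge1/q(x-h)\}$. Letting $h\downarrow h^*$ gives $\Phi(x)\le2m(h^*)$. If $h^*>1$, letting $h\uparrow h^*$ in (\ref{low1}) gives $H(x+2)\ge m(h^*)/C$. If $h^*=1$, this follows from $H\ge1$.

(2) Here $\liminf S_n=-\infty$, so $\Lambda^-$ has infinite mass. Optional stopping gives
\[1-Ee^{i\theta a}=\Psi(\theta)\,E\int_0^Te^{i\theta\xi_s}\ud s,\]
so $|1-Ee^{i\theta a}|\ge\cos(1)\,ET\,|\Psi(\theta)|$ for $|\theta|\le1$. If $R\ge1$ and $|\theta|\le1/R$, the two factors in (\ref{wh}) have modulus at most $2E(1\wedge\chi^\pm/R)\le4/\Lambda^\pm(R)$, by (\ref{renewal}). Hence $\Lambda^+(R)\Lambda^-(R)\le C/\Psi^*(1/R)$. Since $\Lambda^\pm(R+2)\le C\Lambda^\pm(R)$, it follows from (\ref{psitest}), (\ref{comp}) and (\ref{two}) that
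\begin{equation}\label{dom}
E\big(\Lambda^+(\ell)\Lambda^-(\ell)\big)<\infty.
\end{equation}

For $x\ge0$ and $r<1$ let $H^0_r(x):=\sum_{n\ge0}r^nP(N^0_x>n)$. Splitting at the first maximum gives $H^0_r(x)=\Lambda^+_r(x)H^0_r(0)$, where $\Lambda^+_r$ is the version of $\Lambda^+$ in which a ladder point at time $n$ has weight $r^n$. As $r\uparrow1$, $\Lambda^+_r(x)\uparrow\Lambda^+(x)$ and $H^0_r(0)\uparrow\Lambda^-([0,\infty))=\infty$.

If $N_x\le n<N^0_x$, then $0\le x-S_k<\ell_k$ for some $1\le k\le n$. For this $k$ we have $x-S_{k-1}\in[a_k,a_k+\ell_k]$. Therefore
\begin{align*}
H^0_r(x)&\le H(x)+\sum_{k\ge1}E\big(H^0_r(x-S_k);\,k<N^0_x,\ x-S_k<\ell_k\big)\\
&\le H(x)+H^0_r(0)\,E\big(\Lambda^+(\ell)\,G_x([a,a+\ell])\big).
\end{align*}
Suppose $H$ is finite everywhere. Divide by $H^0_r(0)$ and let $r\uparrow1$ to get
\[1\le E\left(\Lambda^+(\ell)\frac{G_x([a,a+\ell])}{\Lambda^+(x)}\right)\qquad\text{for all }x\ge0.\]
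By Lemma \ref{green} the fraction is at most $\Lambda^-(\ell)$. By the same lemma it tends to $0$ as $x\to\infty$, because $\Lambda^+([x-R,x])/\Lambda^+(x)\to0$ for fixed $R$, whether $\Lambda^+$ has finite or infinite mass. Dominated convergence and (\ref{dom}) give a contradiction. So $J=\infty$.

Finally, $\Psi^*(\theta)\ge\theta^2/C$ on $(0,1]$ since $\xi$ is not zero. This gives the last assertion of (2).

(3) We have
\[P(\tau_x<t)\le P\Big(\sup_{s\le t}\xi_s>x/2\Big)+tq(x/2).\]
If $k=1$, the first term tends to $0$ as $x\to\infty$, uniformly in $t$. If $k=2$, it is at most $4\kappa t/x^2$. Hence, for large $x$,
\begin{equation}\label{low2}
M(x)\ge C^{-1}\min\{x^k,1/q(x/2)\}.
\end{equation}

Let $f\ge0$ be smooth, zero on $(-\infty,0]$, and smoothly varying with index $\alpha\in[0,k]$, with $f(x)=O(x^k)$. Then $f$ is admissible and $\cA f=\mathcal Gf-\mathcal Kf$, where
\begin{align*}
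\mathcal Gf(x)&:=-E\xi_1f'(x)+\tfrac12\sigma^2_\xi f''(x)+\int\big(f(x-v)-f(x)+vf'(x)\big)\Pi_\xi(\ud v),\\
\mathcal Kf(x)&:=\int_{D_x}f(x-v)\,\Pi_{\xi,\eta}(\ud(v,y)).
\end{align*}
The functions $f^{(k)}$ and $f''$ are bounded, and $f^{(k+1)}(x)\to0$. Taylor's formula and dominated convergence give
\begin{equation}\label{G}
\mathcal Gf(x)=\frac\kappa{k!}f^{(k)}(x)+o(1)=\kappa\binom\alpha k\frac{f(x)}{x^k}+o(1),\qquad x\to\infty.
\end{equation}
Fix $\varepsilon\in(0,1/2)$ and split $\mathcal Kf$ at $|v|=\varepsilon x$. For $x\ge1$ and $|v|>\varepsilon x$, both $f(x-v)$ and $f(x)$ are at most $C|v|^k$, and $\int_{\{|v|>\varepsilon x\}}|v|^k\Pi_\xi(\ud v)\to0$. So for large $x$,
\begin{equation}\label{K}
\begin{split}
\mathcal Kf(x)&\ge(1-2\varepsilon)^kf(x)\,q((1+\varepsilon)x)-o(1),\\
\mathcal Kf(x)&\le(1+2\varepsilon)^kf(x)\,q((1-\varepsilon)x)+o(1).
\end{split}
\end{equation}

First take $f(x)=x^k$ for $x\ge1$. In case (a), (\ref{G}) and (\ref{K}) give $\cA f(x)\ge0$ for large $x$, and (\ref{low2}) gives $f\le C(1+M)$. Also $E\sup_{s\le t}|\xi_s|^k<\infty$. So $J=\infty$ by Lemma \ref{dynkin} (2). In case (b) we get $\limsup\cA f<0$, so $M(x)=O(x^k)$ by Lemma \ref{dynkin} (1).

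If $q$ is regularly varying in case (b), take instead $f\sim1/q$. Then $\mathcal Kf(x)\to1$. Since $\binom\alpha k\le1$, we have $\limsup\mathcal Gf\le\kappa/\liminf x^kq(x)<1$. Lemma \ref{dynkin} (1) gives $M\le C/q$ for large $x$, and (\ref{low2}) gives the reverse bound.\halmos
\end{pf}

\subsection{Examples}

In these examples $\eta$ is independent of $\xi$ and has jumps of both signs. Then $L=U=\emptyset$, so for every $z>0$ ruin is certain iff $J=\infty$. We write $B$ for a standard Brownian motion.

\begin{exmp}\rm
Let $q(x)\sim x^{-\alpha}$ and $\nu((x,\infty))\sim x^{-\beta}$, with $\alpha,\beta>0$. Theorem \ref{explicit} gives the following.
\begin{enumerate}
\item If $\xi_t=t$, then $\Phi(x)\asymp x^{\min\{\alpha,1\}}$, and ruin is certain iff $\beta\le\min\{\alpha,1\}$.
\item If $\xi_t=-2t$, ruin is certain iff $\alpha\ge1$ or $\beta\le\alpha$.
\item If $\xi_t=2B_t$, ruin is certain iff $\alpha\ge2$ or $\beta\le\alpha$.
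\end{enumerate}
So both answers occur for each asymptotic behaviour of $\xi$, with the same sets $L$ and $U$.
\end{exmp}

\begin{exmp}\label{hill}\rm
Let $\xi=\sigma B$ with $\sigma>0$, and let the negative jumps of $\eta$ be bounded. Suppose $q(x)=x^{-2}Q(\ln x)$ for $x\ge1$, where $Q$ is smooth, positive and periodic, with $Q'\le2Q$ so that $q$ is non-increasing. Let $\lambda$ be the principal eigenvalue, and $g>0$ the periodic eigenfunction, of
\[\tfrac12\sigma^2(g''+3g'+2g)-Qg=\lambda g.\]
These exist by the Krein-Rutman theorem. Take a smooth $f\ge0$, zero on $(-\infty,0]$, with $f(x)=x^2g(\ln x)$ for $x\ge1$. Then
\[\cA f(x)=\tfrac12\sigma^2f''(x)-q(x)f(x)=\lambda g(\ln x),\qquad x>1.\]
By Lemma \ref{dynkin} and (\ref{low2}), ruin is certain iff $\lambda\ge0$. For constant $Q$ this reads $Q\le\sigma^2$, which decides the boundary case of Theorem \ref{explicit} (3) for this model.
\end{exmp}

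\begin{thebibliography}{99}
\bibitem{ABI} G. Alsmeyer, D. Buraczewski, A. Iksanov, Null recurrence and transience of random difference equations in the contractive case, J. Appl. Probab. 54 (2017) 1089--1110.
\bibitem{AI} G. Alsmeyer, A. Iksanov, Recurrence and transience of random difference equations in the critical case, arXiv:2105.04994.
\bibitem{BBE} M. Babillot, P. Bougerol, L. Elie, The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case, Ann. Probab. 25 (1997) 478--493.
\bibitem{B} D. Bankovsky, Conditions for certain ruin for the generalised Ornstein-Uhlenbeck process and the structure of the upper and lower bounds, arXiv preprint, January 2009.
\bibitem{BS} D. Bankovsky, A. Sly, Exact conditions for no ruin for the generalised Ornstein-Uhlenbeck process, Stochastic Process. Appl. 119 (2009) 2544--2562.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, Regular Variation, Cambridge University Press, 1987.
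\bibitem{Erickson} K. B. Erickson, The strong law of large numbers when the mean is undefined, Trans. Amer. Math. Soc. 185 (1973) 371--381.
\bibitem{EM} K. B. Erickson, R. A. Maller, Generalised Ornstein-Uhlenbeck processes and the convergence of L\'evy integrals, in: S\'eminaire de Probabilit\'es XXXVIII, Springer, 2005, pp. 70--94.
\bibitem{Feller} W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{KP} Yu. Kabanov, S. Pergamenshchikov, The ruin problem for L\'evy-driven linear stochastic equations with applications to actuarial models with negative risk sums, arXiv:1604.06370.
\bibitem{KS} S. Kochen, C. Stone, A note on the Borel-Cantelli lemma, Illinois J. Math. 8 (1964) 248--251.
\bibitem{Kyp} A. E. Kyprianou, Fluctuations of L\'evy Processes with Applications, 2nd ed., Springer, 2014.
\bibitem{LM} A. Lindner, R. Maller, L\'evy integrals and the stationarity of generalised Ornstein-Uhlenbeck processes, Stochastic Process. Appl. 115 (2005) 1701--1722.
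\bibitem{Paulsen} J. Paulsen, Sharp conditions for certain ruin in a risk process with stochastic return on investments, Stochastic Process. Appl. 75 (1998) 135--148.
\bibitem{Zerner} M. P. W. Zerner, Recurrence and transience of contractive autoregressive processes and related Markov chains, Electron. J. Probab. 23 (2018), no. 27, 1--24.
\end{thebibliography}
\end{document}
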